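\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Rset}{\mathbb{R}}
\newcommand{\Zset}{\mathbb{Z}}
\newcommand{\Sset}{\mathbb{S}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\ga}{\gamma}
\newcommand{\be}{\beta}
\newcommand{\ep}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\pd}{\partial}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title[Symmetry algebras for general superintegrable systems]{Symmetry algebras for general superintegrable systems: maximal degeneracy and irreducibility}
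\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study the action of the symmetry algebra on the eigenspaces of a general maximally superintegrable Schr\"odinger operator in dimension $d$, in the semiclassical or high energy limit. The symmetries may have any order, the potential may be singular, and no explicit solutions are used. We prove that superintegrability forces maximal degeneracy: all but an arbitrarily small fraction of the states lie in irreducible modules of dimension at least a constant times $\hbar^{1-d}$, with a bounded number of modules per energy level. If the classical integrals separate trajectories and the regular parts of the energy surfaces are connected, one irreducible module per level exhausts the spectrum up to density zero, and its dimension is asymptotic to the symplectic volume of the space of trajectories. If in addition the motion is confined and has no singular orbits, every eigenspace is irreducible for small $\hbar$.
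\end{abstract}
\maketitle

\section{Introduction}\label{se1}

A Schr\"odinger operator
$$\cH=-\hbar^2\Delta+V$$
on a $d$-dimensional Riemannian manifold is (maximally) superintegrable if it is one of $2d-1$ independent differential operators commuting with $\cH$. These operators generate the symmetry algebra $\fA$, which acts on every eigenspace. Since the work of Pauli, Fock and Bargmann on the hydrogen atom, this action has been expected to explain the spectrum: the eigenvalues should be as degenerate as possible, and each eigenspace should be an irreducible $\fA$-module. The algebraic computation of spectra rests on this expectation; see the review of Miller, Post and Winternitz \cite{MPW}, and \cite{MQ} for a cautionary example. The classical counterpart, that compact regular trajectories are closed, is a general theorem of Nekhoroshev \cite{N}.

The quantum statement has been checked one family at a time. Iliev \cite{I} proved irreducibility for the generic system on the $d$-sphere, by computing the action of the symmetries on a basis of Jacobi polynomials. Reshetikhin and Stokman \cite{RS} treat spin systems on graphs through irreducibility criteria for Harish-Chandra modules, and in \cite{GKM} a symmetry algebra is built from a spectrum whose form is already known. On the analytic side, periodicity of the classical flow makes the eigenvalues form clusters \cite{W,CdV,HR,AC}, but a cluster need not be a single eigenvalue \cite{Ze}. Irreducible almost representations of $\mathfrak{su}(2)$ and of the quantum torus are studied in \cite{IKP}, where irreducibility is a hypothesis. We know of no earlier result that deduces maximal degeneracy or irreducibility from superintegrability for a general class of Hamiltonians.

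This paper has two aims. The first is to prove that superintegrability forces multiplicities of the maximal order $\hbar^{1-d}$, carried by boundedly many irreducible modules per level (Theorem~\ref{th1}). Beyond the existence of the symmetries as observables, the only input is the leading term of Weyl's law. The second is to prove irreducibility when the classical integrals separate trajectories. We obtain it up to a set of states of density zero for potentials with singular walls (Theorem~\ref{th2}), and for every eigenspace in the nonsingular case (Theorem~\ref{th3}).

The results are asymptotic, so they do not contain the theorem of \cite{I} for fixed parameters and all degrees. Some restriction is unavoidable: we give an example, satisfying the hypotheses of Theorem~\ref{th2}, whose eigenspaces contain unboundedly many one-dimensional modules. We do not address the converse question of whether degeneracy forces symmetry.

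The main step is a microlocal Schur lemma. Near a regular point of phase space, the projector onto any submodule of any eigenspace is a scalar multiple of one universal operator. Its commutative prototype is the uniqueness of microlocal solutions for integrable systems \cite{VN}. We then show that the scalar is the inverse of the classical period, unless the module is negligible or escapes from the regular part of phase space. Since the scalar is additive, an eigenspace has no room for two such modules. The other tools are standard: the normal form of Duistermaat and H\"ormander \cite{DH,Zw} and defect measures \cite{GL,Zw}. At the walls we use only conservation of the probability current.

In Section~\ref{se2} we describe the class of systems and state the theorems. Section~\ref{se3} contains the local analysis, and Section~\ref{se4} the proofs of the theorems. In Section~\ref{se5} we verify the hypotheses for the generic system on the sphere and give the example mentioned above.

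\section{The model and its normalization}\label{se2}

Let $X$ be a Riemannian manifold of dimension $d\geq2$, and put $n=d-1$. We work on an open set $\Omega\subset X$, whose complement contains the singularities of the potential. All differential operators have the local form $\sum_\alpha c_\alpha(x;\hbar)(-i\hbar\pd_x)^\alpha$, with $c_\alpha$ smooth in $x\in\Omega$ and polynomial in $\hbar$. The symbol of such an operator is $\sum_\alpha c_\alpha(x;0)\xi^\alpha$. The Hamiltonian and its symbol are
$$\cH=-\hbar^2\Delta+V(x;\hbar),\qquad p=|\xi|^2+V(x;0),$$
with $V$ real. Let $\cS_1,\cS_2,\dots$ be finitely many formally self-adjoint differential operators commuting with $\cH$, and let $s_1,s_2,\dots$ be their symbols. Together with $\cH$ they generate the algebra $\fA$. Operators such as $\frac{i}{\hbar}[\cS_j,\cS_k]$ may be added to the list without changing $\fA$.

This normalization includes the high energy limit of a fixed operator $-\Delta+V$. One multiplies it by $\hbar^2$ and multiplies a symmetry of order $m$ by $\hbar^m$. The $s_j$ are then the usual principal symbols.

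Call $z\in T^*\Omega$ \emph{regular} if $dp(z)\neq0$ and the differentials $dp,ds_1,ds_2,\dots$ span a space of dimension $2d-1$ at $z$. This is the largest possible value, since $\{p,s_j\}=0$. The regular points form an open set $\cR$. We put $\Sigma_E=\cR\cap p^{-1}(E)$ and denote by $dL_E$ the Liouville measure on $\Sigma_E$.

Fix a compact interval $I$ and, for each small $\hbar$, a self-adjoint extension of $\cH$ from $C_c^\infty(\Omega)$. We assume the following throughout.
\begin{itemize}
\item[(A1)] \emph{Superintegrability.} Almost every point of $p^{-1}(I)$ is regular.
\item[(A2)] \emph{The symmetries are observables.} The spectrum in $I$ is discrete. The $\cS_j$ preserve the corresponding eigenspaces and are symmetric on them.
\item[(A3)] \emph{Weyl's law.} The number $N$ of eigenvalues in $I$, counted with multiplicity, satisfies $(2\pi\hbar)^dN\to\vol p^{-1}(I)\in(0,\infty)$.
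\end{itemize}
Thus independence of the symmetries is understood at the level of symbols. For analytic coefficients and connected $\Omega$, one regular point suffices for (A1).

By a \emph{module} we mean an $\fA$-invariant subspace $\cV$ of an eigenspace with eigenvalue $E\in I$. We write $\Pi$ for the orthogonal projector onto $\cV$. By (A2), every eigenspace is an orthogonal sum of irreducible modules.

\begin{theorem}\label{th1}
For every $\ep>0$ there is an integer $r$ with the following property. For small $\hbar$, decompose each eigenspace with energy in $I$ into an orthogonal sum of irreducible modules. Then one can select at most $r$ summands in each eigenspace, each of dimension at least $\hbar^{1-d}/r$, so that the selected summands have total dimension at least $(1-\ep)N$.
\end{theorem}

In the high energy limit, this says that all but an arbitrarily small fraction of the eigenvalues $\lambda^2$ have multiplicity at least $c\lambda^{d-1}$. On a closed manifold this is the largest order allowed by the remainder in Weyl's law. In particular, smaller multiplicities rule out superintegrability with symmetries of any order.

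For irreducibility, the integrals must distinguish classical trajectories. We say that $\Gamma\subset T^*\Omega$ is a \emph{closed trajectory of period $T$} in either of two cases.
\begin{itemize}
\item[(i)] $\Gamma$ is a periodic orbit of the Hamiltonian flow of $p$, with least period $T$.
\item[(ii)] $\Gamma$ is a union of distinct maximal trajectories $\Gamma_k:(0,T_k)\to T^*\Omega$, $k\in\Zset/m\Zset$, with $\sum_k T_k=T<\infty$. The projection of $\Gamma_k$ tends to $x_{k-1}\in X$ as $t\to0$ and to $x_k\in X$ as $t\to T_k$, and $x_1,\dots,x_m$ are distinct.
\end{itemize}
Case (ii) describes reflections at singular walls. The additional hypotheses are as follows.
\begin{itemize}
\item[(B1)] For every $E\in I$, the set $\Sigma_E$ is connected.
\item[(B2)] For every $E\in I$, there are a number $T(E)$ and a nonempty open subset of $\Sigma_E$ such that, for $z$ in this subset, the level set
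$$\{z'\in T^*\Omega:\ p(z')=E,\ s_j(z')=s_j(z)\text{ for all }j\}$$
is a closed trajectory of period $T(E)$. The function $v(E)=L_E(\Sigma_E)/T(E)$ is finite and continuous on $I$.
\item[(B3)] If case (ii) occurs, then eigenfunctions with energy in $I$ satisfy $\|\hbar\nabla\psi\|\leq C\|\psi\|$ and
\begin{equation}\label{2.1}
\operatorname{Im}\int_\Omega\bar\psi\,\nabla f\cdot\nabla\psi=0\qquad\text{for all real }f\in C_c^\infty(X).
\end{equation}
\end{itemize}
When almost all trajectories have period $T(E)$, the number $v(E)$ is the symplectic volume of the space of trajectories. Condition (B3) holds for the Friedrichs extension if $V\geq-C$. Indeed, $f\psi$ then lies in the form domain, and \eqref{2.1} is the imaginary part of the eigenvalue equation tested against $f\psi$.

\begin{theorem}\label{th2}
Assume {\rm(B1)--(B3)}. For small $\hbar$ there are irreducible modules $\cV_1,\dots,\cV_M$ with distinct energies $E_1,\dots,E_M\in I$ such that
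$$\sum_{k=1}^M\dim\cV_k=(1-o(1))N.$$
Moreover, uniformly in $k$,
\begin{equation}\label{2.2}
\dim\cV_k=(1+o(1))\frac{v(E_k)}{(2\pi\hbar)^{d-1}},\qquad M=\frac{1+o(1)}{2\pi\hbar}\int_IT(E)\,dE.
\end{equation}
\end{theorem}

\begin{theorem}\label{th3}
Assume {\rm(B1)} and {\rm(B2)}, and take the Friedrichs extension. Suppose that $V\geq\max I+c$ outside a fixed compact subset of $\Omega$, for some $c>0$, and that every point of $p^{-1}(I)$ is regular. Then, for small $\hbar$, every eigenspace with energy $E\in I$ is an irreducible $\fA$-module, of dimension $(1+o(1))\,v(E)/(2\pi\hbar)^{d-1}$.
\end{theorem}

The condition on $V$ is void when $\Omega$ is a closed manifold. In the setting of Theorem~\ref{th3}, condition (A3) is the standard Weyl law and holds automatically.

\section{Symmetry algebra near a regular point}\label{se3}

We use the semiclassical calculus of \cite{Zw}, with the Weyl quantization $\Op$. An operator is \emph{localized} in an open subset of phase space if it is pseudodifferential, with symbol of the form $q+O(\hbar)$ and compact microsupport in that set. On $\Omega$ we also require its kernel to be smooth and supported in a fixed compact set. Such operators have trace norm $O(\hbar^{-d})$. We write $A\equiv A'$ if $\|A-A'\|=O(\hbar^\infty)$. All estimates are uniform in the module $\cV$.

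The global information used in this section is that $\dim\cV=O(\hbar^{-d})$ and
\begin{equation}\label{3.1}
\Pi(\cH-E)\phi=0,\qquad \Pi\cS_j\phi=\cS_j\Pi\phi\qquad\text{for }\phi\in C_c^\infty(\Omega).
\end{equation}
The second identity holds because, for $\psi\in\cV$,
$$\langle\cS_j\phi,\psi\rangle=\langle\phi,\cS_j\psi\rangle=\langle\Pi\phi,\cS_j\psi\rangle=\langle\cS_j\Pi\phi,\psi\rangle.$$

\subsection{Construction of the intertwiner}\label{ss3.1}
Write $\Rset^d=\Rset_t\times\Rset^n_y$, and denote points of $T^*\Rset^d$ by $(t,\tau,w)$ with $w\in T^*\Rset^n$. Fix $z_0\in\cR$ and put $E_0=p(z_0)$.

The normal form for operators of real principal type \cite[Theorem 12.3]{Zw} and Egorov's theorem give the following data. There is a box
$$\cB=\{|t|<\delta,\ |\tau|<\delta,\ w\in W\},$$
where $W$ is an open ball centered at $0$. There is a canonical transformation $\kappa$, defined near $\overline\cB$, with $\kappa(0)=z_0$ and $p\circ\kappa=E_0+\tau$. Finally, there is a uniformly bounded, compactly microlocalized Fourier integral operator $U:L^2(\Rset^d)\to L^2(\Omega)$, with range in $C_c^\infty(\Omega)$, such that
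\begin{equation}\label{3.2}
U^*UC\equiv C,\qquad \cH UC\equiv U(E_0+\hbar D_t)C,\qquad \cS_jUC\equiv U\Op(\tilde s_j)C
\end{equation}
for all $C$ localized in $\cB$. Here $\tilde s_j=s_j\circ\kappa+O(\hbar)$ on $\cB$. Every $Q$ localized in $\kappa(\cB)$ satisfies $Q\equiv U\tilde QU^*$, where $\tilde Q$ is localized in $\cB$ and has symbol $q\circ\kappa+O(\hbar)$. To arrange the first identity in \eqref{3.2}, replace $U$ by $U(U^*U)^{-1/2}$ microlocally. This preserves the second identity because $U^*U$ commutes microlocally with $\hbar D_t$.

Since $\cS_j$ is symmetric and commutes with $\cH$, the symbol $\tilde s_j$ is real and independent of $t$ on the box, modulo $O(\hbar^\infty)$. We therefore take it to be a real, compactly supported function of $(\tau,w)$. By regularity, after renumbering and shrinking the box, the map $w\mapsto(\tilde s_1,\dots,\tilde s_{2n})(\tau,w)$ is an embedding of $\overline W$, uniformly for $|\tau|\leq\delta$ and small $\hbar$.

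We call these data a \emph{chart}. A chart is \emph{adapted} to $\cV$ if $\tau_E=E-E_0$ satisfies $|\tau_E|\leq\delta/2$. In that case put $e(t)=e^{i\tau_Et/\hbar}$, fix $\chi\in C_c^\infty(-\delta,\delta)$ with $\int\chi=1$, and define
$$J:L^2(\Rset^n)\to\cV,\qquad Jf=\Pi U(\chi e\otimes f).$$
We also set
$$\sigma_j=\Op\big(\tilde s_j(\tau_E,\cdot)\big),\qquad (Rg)(y)=\int_{-\delta}^{\delta}\overline{e(t)}\,g(t,y)\,dt.$$

\begin{lemma}\label{le3.1}
If $C$ is localized in $\cB$ and $A$ is localized in $W$, then
\begin{equation}\label{3.3}
\Pi UC\equiv JRC,\qquad\qquad \cS_jJA\equiv J\sigma_jA.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{3.1} and \eqref{3.2},
\begin{equation}\label{3.4}
\Pi U(\hbar D_t-\tau_E)C'\equiv0\qquad\text{for all $C'$ localized in }\cB.
\end{equation}
Let $g=Cg_0$ with $\|g_0\|\leq1$. Up to $O(\hbar^\infty)$, we may assume that the support of $g$ in $t$ lies in a fixed compact subset of $(-\delta,\delta)$. Put
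$$G(t,y)=\frac{i}{\hbar}\,e(t)\int_{-\infty}^t\overline{e(t')}\,\big(g-\chi e\otimes Rg\big)(t',y)\,dt',$$
so that $(\hbar D_t-\tau_E)G=g-\chi e\otimes Rg$.

The integral over all $t'$ vanishes, so $G$ also has support in a compact subset of $|t|<\delta$. It is localized in $w$ as $g$ is, because only operations in $t$ were used. It is localized in $|\tau|<\delta$, because $\hbar D_t-\tau_E$ is elliptic away from $\tau=\tau_E$. Hence $G=C'G+O(\hbar^\infty)$ for some $C'$ localized in $\cB$, and \eqref{3.4} gives the first identity.

For the second, write $\tilde s_j(\tau,w)=\tilde s_j(\tau_E,w)+(\tau-\tau_E)r_j(\tau,w)$. These symbols do not depend on $t$, so
$$\Op(\tilde s_j)=\sigma_j+(\hbar D_t-\tau_E)\Op(r_j).$$
Apply this to $\chi e\otimes Af$, which is microlocalized in a compact subset of $\cB$, and use \eqref{3.1}, \eqref{3.2} and \eqref{3.4}.
\end{proof}

\subsection{Schur's lemma}\label{ss3.2}
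For an operator $P$ on $L^2(\Rset^n)$, write $P\sim0$ if $APA'\equiv0$ for all $A,A'$ localized in $W$. Let $\ph_w$ be the normalized Gaussian coherent state centered at $w$.

\begin{lemma}\label{le3.2}
Suppose that $P$ is uniformly bounded and $[P,\sigma_j]\sim0$ for $j=1,\dots,2n$. Then $P-a\sim0$, where $a=\langle P\ph_0,\ph_0\rangle$.
\end{lemma}

\begin{proof}
We first show that $P$ commutes microlocally with all pseudodifferential operators. For $\theta\in\Rset$, a $k$-fold commutator of $e^{i\theta\sigma_j}$ with operators having linear symbols has norm $O(\hbar^k(1+|\theta|)^k)$. By Beals's theorem \cite[Chapter 8]{Zw} and Duhamel's formula, $e^{i\theta\sigma_j}$ is pseudodifferential, with symbol $e^{i\theta\tilde s_j}+\hbar r_{j,\theta}$, and every seminorm of $r_{j,\theta}$ grows at most polynomially in $\theta$. In particular, it does not enlarge microsupports, up to errors $O(\hbar^k(1+|\theta|)^{m_k})$ for every $k$. The identity
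$$[P,e^{i\theta\sigma_j}]=i\int_0^\theta e^{i(\theta-\theta')\sigma_j}[P,\sigma_j]\,e^{i\theta'\sigma_j}\,d\theta'$$
shows that $A[P,e^{i\theta\sigma_j}]A'$ obeys the same bounds.

For $F$ in a bounded subset of $C_c^\infty(\Rset^{2n})$, define
$$F(\sigma)=(2\pi)^{-2n}\int\hat F(\theta)\,e^{i\theta_1\sigma_1}\cdots e^{i\theta_{2n}\sigma_{2n}}\,d\theta.$$
Then $[P,F(\sigma)]\sim0$, and $F(\sigma)$ has symbol $F(\tilde s_1,\dots,\tilde s_{2n})+O(\hbar)$. The functions $\tilde s_1,\dots,\tilde s_{2n}$ are coordinates on $W$. By successive approximation, any symbol $b$ therefore agrees, near a given compact subset of $W$ and modulo $O(\hbar^k)$, with the symbol of an operator $\sum_{l<k}\hbar^lF_l(\sigma)$. It follows that
\begin{equation}\label{3.5}
[P,\Op(b)]\sim0.
\end{equation}
Only the values of $b$ on $W$ matter, so this includes linear $b$.

Now let $w$ range over a closed ball $W'\subset W$ centered at $0$. We have $\ph_{\theta w}=e^{i\theta\ell/\hbar}\ph_0$ for an operator $\ell$ with linear symbol. By \eqref{3.5}, the derivative of $\langle P\ph_{\theta w},\ph_{\theta w}\rangle$ in $\theta\in[0,1]$ is $O(\hbar^\infty)$. Thus $\langle P\ph_w,\ph_w\rangle=a+O(\hbar^\infty)$.

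Take $A$ localized in $W$ and microlocally equal to $1$ near $W'$, and put $g=AP\ph_w$. Let $Z_l=y_l+\hbar\pd_{y_l}$, so that $Z_l\ph_w=\zeta_l\ph_w$ for a number $\zeta_l$. Then
$$(Z_l-\zeta_l)g=[Z_l,A]P\ph_w+A[Z_l,P]\ph_w=O(\hbar^\infty).$$
For the second term we used \eqref{3.5} with linear $b$. For the first we used it with $b$ equal to $1$ near $W'$ and to $0$ near the microsupport of $[Z_l,A]$. The spectral gap of the harmonic oscillator gives
$$2\hbar\,\|g-\langle g,\ph_w\rangle\ph_w\|^2\leq\sum_l\|(Z_l-\zeta_l)g\|^2.$$
Hence $A(P-a)\ph_w=O(\hbar^\infty)$, uniformly on $W'$. The resolution of the identity
\begin{equation}\label{3.6}
1=(2\pi\hbar)^{-n}\int|\ph_w\rangle\langle\ph_w|\,dw
\end{equation}
yields $A(P-a)A'\equiv0$ for $A'$ localized in the interior of $W'$. Since $W'$ is arbitrary, the lemma follows.
\end{proof}

\subsection{The local form of a module}\label{ss3.3}
Given a module and an adapted chart, define
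$$a=\|J\ph_0\|^2=\|\Pi U(\chi e\otimes\ph_0)\|^2.$$
This number is bounded by a constant depending only on the chart. It is additive on orthogonal sums of modules with the same energy.

\begin{proposition}\label{pr3.3}
Let $A,A'$ be localized in $W$, let $C,C'$ be localized in $\cB$, and let $Q$ be localized in $\kappa(\cB)$, with symbol $q+O(\hbar)$. Then
\begin{gather}
(JA)^*JA'\equiv a\,A^*A',\qquad C^*U^*\Pi UC'\equiv a\,C^*R^*RC',\label{3.7}\\
\tr\Pi Q=\frac{a}{(2\pi\hbar)^n}\Big(\int_{\Sigma_E}q\,dL_E+O(\hbar)\Big)+O(\hbar^\infty).\label{3.8}
\end{gather}
If $a\geq\hbar^{d+1}$ and $\hbar$ is small, then $\dim\cV\geq c\hbar^{-n}$, where $c>0$ depends only on the chart.
\end{proposition}

\begin{proof}
By \eqref{3.3} and the symmetry of $\cS_j$ on $\cV$,
$$(JA)^*J\sigma_jA'\equiv(JA)^*\cS_jJA'=(\cS_jJA)^*JA'\equiv(J\sigma_jA)^*JA'.$$
So Lemma~\ref{le3.2} applies to $P=J^*J$. This gives the first identity in \eqref{3.7}, and the second follows from it and \eqref{3.3}.

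Consequently $\tr\Pi Q=a\tr R\tilde QR^*+O(\hbar^\infty)$. If $\tilde q$ is the Weyl symbol of $\tilde Q$, then $R\tilde QR^*$ has Weyl symbol $\int\tilde q(t,\tau_E,w)\,dt$ modulo $O(\hbar^\infty)$. Since $dL_E=dt\,dw$ in the chart, we obtain \eqref{3.8}.

Finally, fix $A$ localized in $W$ with nonzero principal symbol. The operator $JA$ has rank at most $\dim\cV$, so
$$\tr(JA)^*JA\leq\|JA\|^2\dim\cV.$$
By \eqref{3.7}, the left side is $a\tr A^*A+O(\hbar^\infty)$ and $\|JA\|^2=a\|A\|^2+O(\hbar^\infty)$. Dividing by $a$ and using $\tr A^*A\geq c\hbar^{-n}$ gives the last claim.
\end{proof}

The constant $c$ does not depend on $a$. A module that has even a polynomially small presence at a regular point must therefore have dimension at least of order $\hbar^{-n}$.

\section{Symmetry algebra on the eigenspaces}\label{se4}

A \emph{cutoff} is an operator $B$ localized in $\cR$ with $\|B\|\leq1$. By the sharp G\aa rding inequality, every $b\in C_c^\infty(\cR)$ with $0\leq b\leq1$ is the principal symbol of a cutoff. We write $\Pi_{I'}$ for the spectral projector of an interval $I'$.

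\subsection{Maximal degeneracy}\label{ss4.1}

\subsubsection{Most states lie in the regular set}
For any subinterval $I'\subset I$ and any cutoff with principal symbol $b$, we claim that
\begin{equation}\label{4.1}
\liminf_{\hbar\to0}\,(2\pi\hbar)^d\tr\Pi_{I'}B^*B\geq\int_{p^{-1}(I')}|b|^2.
\end{equation}
Fix $0<\rho<\rho_0$. Choose finitely many $b_\alpha\in C_c^\infty(\cR)$ supported in $\{|p-E_\alpha|\leq\rho\}$, with each $E_\alpha$ at distance at least $\rho_0$ from $\Rset\setminus I'$. We arrange that $\sum|b_\alpha|^2\leq|b|^2$, with equality where $p$ is at distance at least $2\rho_0$ from $\Rset\setminus I'$. Let $B_\alpha$ be localized operators with these symbols. Then $B^*B\geq\sum B_\alpha^*B_\alpha-O(\hbar)$. The range of $B_\alpha^*$ lies in $C_c^\infty(\Omega)$, so the spectral theorem gives, in the Hilbert--Schmidt norm,
\begin{align*}
\sum_\alpha\|(1-\Pi_{I'})B_\alpha^*\|_{HS}^2&\leq\rho_0^{-2}\sum_\alpha\|(\cH-E_\alpha)B_\alpha^*\|_{HS}^2\\
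&\leq\frac{1}{(2\pi\hbar)^d}\Big(\frac{\rho^2}{\rho_0^2}\int|b|^2+o(1)\Big).
\end{align*}
Also $(2\pi\hbar)^d\|B_\alpha^*\|^2_{HS}\to\int|b_\alpha|^2$. Letting $\rho\to0$ and then $\rho_0\to0$ proves \eqref{4.1}.

Combining \eqref{4.1} with (A1) and (A3) has two consequences. First, Weyl's law holds on every subinterval of $I$, since we have the lower bound on each subinterval and equality on $I$. Second, for every $\ep>0$ there is a cutoff with
\begin{equation}\label{4.2}
\tr\Pi_I(1-B^*B)\leq\ep N\qquad\text{for small }\hbar.
\end{equation}

\subsubsection{Proof of Theorem~\ref{th1}}\label{sss4.1.2}
Let $B$ be a cutoff. Cover its microsupport by finitely many charts, using only the part $|\tau|<\delta/4$ of each box. For a module $\cV$, let $a(\cV)$ be the sum of the numbers $a$ over those charts that are adapted to $\cV$. Then $a(\cV)\leq C_B$, and $a(\cV)$ is additive within each eigenspace.

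Split $B^*B$ by a microlocal partition of unity. Charts that are not adapted contribute $O(\hbar^\infty)$ to $\tr\Pi B^*B$, because $\cH-E$ is elliptic there. Proposition~\ref{pr3.3} therefore gives
\begin{gather}
\tr\Pi B^*B\leq C_B\,\hbar^{-n}a(\cV)+O(\hbar^\infty),\label{4.3}\\
\dim\cV\geq c_B\,\hbar^{-n}\qquad\text{if }a(\cV)\geq\hbar^d.\label{4.4}
\end{gather}

Now choose $B$ satisfying \eqref{4.2} with $\ep/2$ in place of $\ep$. For a small $\eta>0$, select the irreducible summands with $a(\cV)\geq\eta$. By additivity there are at most $C_B/\eta$ of them in each eigenspace, and \eqref{4.4} bounds their dimensions from below.

It remains to estimate the contribution of the other summands to $\tr\Pi_IB^*B$. There are at most $N$ summands with $a(\cV)<\hbar^d$, and by \eqref{4.3} they contribute $O(\hbar^{-n})=o(N)$ in total. By \eqref{4.4}, there are at most $N\hbar^n/c_B$ summands with $\hbar^d\leq a(\cV)<\eta$. They contribute at most $(C_B\eta/c_B+o(1))N$. If $\eta$ is small enough, we conclude that
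\begin{equation}\label{4.5}
\sum_{\cV\text{ selected}}\tr\Pi B^*B\geq(1-\ep)N.
\end{equation}
Since $\dim\cV\geq\tr\Pi B^*B$, the theorem follows. \qed

\subsection{Irreducibility}\label{ss4.2}

\subsubsection{The size of a module}
Consider a sequence $\hbar\to0$ and modules $\cV$ with energies $E\to E_*\in I$. We call the sequence \emph{visible} if some fixed chart is adapted to all of its members and $a\geq\hbar^{d+1}$ in that chart. We call it \emph{tight} if for every $\ep>0$ there is a cutoff $B$ with
$$\limsup\,\hbar^n\tr\Pi(1-B^*B)\leq\ep.$$
The modules in the next statement need not be irreducible.

\begin{proposition}\label{pr4.1}
Assume {\rm(B1)--(B3)}. For every visible and tight sequence of modules, $(2\pi\hbar)^n\dim\cV\to v(E_*)$.
\end{proposition}

\begin{proof}
\emph{Step 1: comparison of charts.} Suppose that two adapted charts overlap at a point of $\Sigma_{E_*}$. Apply \eqref{3.8} in both of them to an operator whose symbol is nonnegative, supported in the overlap, and positive at that point. This gives $a'=(1+O(\hbar))a+O(\hbar^\infty)$. By (B1), any two charts of interest are joined by a finite chain of such overlaps. Thus $a$ is bounded below by a fixed power of $\hbar$ in every chart centered on $\Sigma_{E_*}$, and its values in two such charts have ratio tending to $1$.

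We will show that $a\to1/T(E_*)$. We may pass to subsequences, so assume that $a\to a_*$. We work in a chart centered in the open set of (B2). Choose a closed ball $G\subset W$ such that $\kappa(0,0,w)$ lies in that open set for all $w\in G$.

\emph{Step 2: an eigenfunction concentrated on one trajectory.} For $w\in G$, put
$$u_w=a^{-1/2}J\ph_w\in\cV.$$
By \eqref{3.7}, $\|u_w\|=1+O(\hbar^\infty)$. Since $(\sigma_j-\tilde s_j(\tau_E,w))\ph_w=O(\hbar^{1/2})$, equations \eqref{3.3} and \eqref{3.7} also give
\begin{equation}\label{4.6}
\big\|\big(\cS_j-\tilde s_j(\tau_E,w)\big)u_w\big\|=O(\hbar^{1/2})\qquad\text{for all }j.
\end{equation}

Next we choose $w$ so that $u_w$ loses no mass at the boundary or at infinity. Let $A$ be localized in $W$ and microlocally equal to $1$ near $G$. We have $JA=\Pi JA$ and $\|JA\|^2\leq Ca$. For a compact set $K\subset\Omega$, formula \eqref{3.6} therefore gives
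\begin{align*}
\int_G\|\one_{\Omega\setminus K}u_w\|^2\,dw&\leq\frac{(2\pi\hbar)^n}{a}\,\|\one_{\Omega\setminus K}JA\|_{HS}^2+O(\hbar^\infty)\\
&\leq C\hbar^n\tr\Pi\one_{\Omega\setminus K}+O(\hbar^\infty),
\end{align*}
with $C$ independent of $K$. If the kernel of a cutoff $B$ is supported in $K\times K$, then $\one_{\Omega\setminus K}\leq1-B^*B$. By tightness there are compact sets $K_l$ exhausting $\Omega$ and numbers $\hbar_l\to0$ such that, for $K=K_l$ and $\hbar\leq\hbar_l$, the integral is at most $4^{-l}$. Multiply by $2^l$ and sum over the $l$ with $\hbar\leq\hbar_l$. We find a point $w=w(\hbar)\in G$ for which $u=u_w$ satisfies
\begin{equation}\label{4.7}
\|\one_{\Omega\setminus K_l}u\|^2\leq C\,2^{-l}\qquad\text{whenever }\hbar\leq\hbar_l.
\end{equation}

Pass to a subsequence along which $w\to w_*\in G$ and $u$ has a semiclassical defect measure $\mu$ on $T^*\Omega$. Since $(\cH-E)u=0$, this measure is supported in $p^{-1}(E_*)$ and is invariant under the flow of $p$ \cite[Chapter 5]{Zw}. Ellipticity prevents loss of mass at infinite frequency over compact sets, so \eqref{4.7} shows that $\mu$ is a probability measure.

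By \eqref{4.6}, $\mu$ is supported in the level set through $\kappa(0,0,w_*)$. By (B2), this level set is a closed trajectory $\Gamma$ of period $T(E_*)$. Invariance gives $\mu=c_k\,dt$ on each piece $\Gamma_k$, with constants $c_k\geq0$. In case (i) there is only one piece. Number the pieces so that $\Gamma_1$ contains $\kappa(0,0,w_*)$. The second identity in \eqref{3.7} shows that
$$C^*U^*u=a^{1/2}\,C^*(e\otimes\ph_w)+O(\hbar^\infty)$$
for $C$ localized in $\cB$. Hence $c_1=a_*$.

\emph{Step 3: crossing the walls.} In case (ii), let $f\in C_c^\infty(X)$ be real. Let $\theta_l\in C_c^\infty(\Omega)$ equal $1$ on $K_l$, with $0\leq\theta_l\leq1$. By (B3), \eqref{4.7} and the Cauchy--Schwarz inequality, for $\hbar\leq\hbar_l$ we have
$$\Big|\operatorname{Im}\int\theta_l\,\bar u\,\nabla f\cdot\hbar\nabla u\Big|=\Big|\operatorname{Im}\int(1-\theta_l)\,\bar u\,\nabla f\cdot\hbar\nabla u\Big|\leq C\,2^{-l/2}.$$
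As $\hbar\to0$, the left side tends to $|\int\theta_l\langle\xi,df\rangle\,d\mu|$. The gradient bound in (B3) implies $\int|\xi|^2d\mu<\infty$, so we may let $l\to\infty$. Along a trajectory, $2\langle\xi,df\rangle$ is the time derivative of $f$. Therefore
$$0=\sum_kc_k\big(f(x_k)-f(x_{k-1})\big)=\sum_k(c_k-c_{k+1})f(x_k).$$
The points $x_k$ are distinct and $f$ is arbitrary, so all the $c_k$ are equal. In both cases (i) and (ii) we obtain
$$1=\mu(\Gamma)=a_*T(E_*).$$

\emph{Step 4: the dimension.} Let $B$ be any cutoff, with principal symbol $b$. By Step 1, \eqref{3.8} and a partition of unity,
$$(2\pi\hbar)^n\tr\Pi B^*B\longrightarrow\frac{1}{T(E_*)}\int_{\Sigma_{E_*}}|b|^2\,dL_{E_*}.$$
The supremum of the right side over all cutoffs is $v(E_*)$. Since $\dim\cV\geq\tr\Pi B^*B$, we get $\liminf(2\pi\hbar)^n\dim\cV\geq v(E_*)$. Tightness gives the opposite inequality for the upper limit.
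\end{proof}

\subsubsection{Proof of Theorem~\ref{th2}}
Fix $\ep>0$. Take the cutoff $B$ and the selected modules from Section~\ref{sss4.1.2}, so that \eqref{4.5} holds. By \eqref{4.2}, there are cutoffs $B_l$ and numbers $\hbar_l\to0$ with
$$\tr\Pi_I(1-B_l^*B_l)\leq4^{-l}\hbar^{-d}\qquad\text{for }\hbar\leq\hbar_l.$$
Fix $l_0$, and discard a selected module if
$$\tr\Pi(1-B_l^*B_l)>2^{-l}\hbar^{-n}\qquad\text{for some $l\geq l_0$ with }\hbar\leq\hbar_l.$$
At most $\sum_{l\geq l_0}2^{-l}\hbar^{-1}=2^{1-l_0}\hbar^{-1}$ modules are discarded. By \eqref{4.3}, each contributes at most $C\hbar^{-n}$ to \eqref{4.5}, with $C$ independent of $l_0$. For large $l_0$, the retained modules therefore have total dimension at least $(1-2\ep)N$.

Any sequence of retained modules with $\hbar\to0$ has a subsequence whose energies converge and which is visible, since $a(\cV)\geq\eta$. It is tight by construction. Proposition~\ref{pr4.1} and the continuity of $v$ show that the first formula in \eqref{2.2} holds uniformly over the retained modules.

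Suppose that, along a sequence $\hbar\to0$, two retained modules $\cV$ and $\cV'$ have the same energy. After passing to a subsequence, $\cV$, $\cV'$ and $\cV\oplus\cV'$ are all visible and tight. Proposition~\ref{pr4.1} then gives $v(E_*)+v(E_*)=v(E_*)$, which is impossible. Hence, for small $\hbar$, the retained modules have distinct energies.

Letting $\ep$ tend to $0$ sufficiently slowly with $\hbar$ produces the modules $\cV_k$. To count them, use the formula for their dimensions and Weyl's law on subintervals:
$$M=(1+o(1))\sum_k\frac{(2\pi\hbar)^n\dim\cV_k}{v(E_k)}=\frac{1+o(1)}{2\pi\hbar}\int_I\frac{L_E(\Sigma_E)}{v(E)}\,dE.$$
This is the second formula in \eqref{2.2}. \qed

\subsubsection{Proof of Theorem~\ref{th3}}
The set $p^{-1}(I)$ is compact, so case (ii) does not occur and (B3) is void. Choose a cutoff $B$ whose principal symbol equals $1$ near $p^{-1}(I)$.

Let $\psi$ be a normalized eigenfunction with energy $E\in I$. Take a real $\theta$ supported where $V\geq\max I+c$, with $1-\theta\in C_c^\infty(\Omega)$. Testing the eigenvalue equation against $\theta^2\psi$ gives $c\|\theta\psi\|^2\leq\hbar^2\|\psi\nabla\theta\|^2$. Together with the ellipticity of $\cH-E$ off $p^{-1}(I)$, this shows that $B^*B\psi=\psi+O(\hbar)$. Therefore every module satisfies
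$$\tr\Pi B^*B=(1+O(\hbar))\dim\cV.$$
If $\cV\neq0$, then \eqref{4.3} gives $a(\cV)\geq c\hbar^n$ and $\dim\cV=O(\hbar^{-n})$. In particular, $\tr\Pi(1-B^*B)=O(\hbar^{1-n})$.

Thus every sequence of nonzero modules has a visible and tight subsequence. By Proposition~\ref{pr4.1}, every nonzero module has dimension $(1+o(1))\,v(E)/(2\pi\hbar)^n$, uniformly. If an eigenspace were reducible, this would apply to a proper submodule, to its orthogonal complement and to their sum. That is impossible for small $\hbar$. \qed

\section{Symmetry algebra for the $d$-sphere}\label{se5}

\subsection{Verification of the hypotheses}\label{ss5.1}
Let $X=\Sset^d\subset\Rset^{d+1}$, and let $\Omega$ be the orthant where all $y_k>0$. For $\ga_k\geq1/2$, put $g_k=\hbar^2(\ga_k^2-1/4)$. The generic system and its second-order symmetries are
$$\cH=-\hbar^2\Delta+\sum_{k=1}^{d+1}\frac{g_k}{y_k^2},\qquad \cS_{i,j}=-\hbar^2(y_i\pd_{y_j}-y_j\pd_{y_i})^2+\frac{g_iy_j^2}{y_i^2}+\frac{g_jy_i^2}{y_j^2}.$$
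We add the commutators $\frac{\sqrt{-1}}{\hbar}[\cS_{i,j},\cS_{j,k}]$ to the list of generators. There are two natural limits. In the first the $\ga_k$ are fixed, and we put $\be_k=0$. In the second $\ga_k=\sqrt{\be_k}/\hbar$ with all $\be_k>0$. In both, $g_k\to\be_k$. We take $I$ to lie above $(\sum_k\sqrt{\be_k})^2$, the minimum of $p$.

The eigenspaces of the Friedrichs extension are $\prod_ky_k^{\ga_k+1/2}\cdot\cV^d_m(\ga)$, $m\geq0$, where $\cV_m^d(\ga)$ is the space of Jacobi polynomials of degree $m$ in the variables $y_k^2$. The $\cS_{i,j}$ act symmetrically on them \cite{I}, so (A2) holds. The dimension of the $m$th eigenspace is $\binom{m+d-1}{d-1}$. For fixed $\ga$ its eigenvalue is $\hbar^2(4m^2+O(m))$, which gives (A3). In the second limit (A3) holds because the potential is confining. Condition (B3) holds because $V\geq0$.

The remaining hypotheses are classical. Equip $\Rset^3$ with the Lorentzian form $\langle Y,Y'\rangle=Y_1Y_3'+Y_3Y_1'-2Y_2Y_2'$, and set
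$$Y^{(k)}=\big(y_k^2,\ y_k\xi_k,\ \xi_k^2+\be_k/y_k^2\big),\qquad k=1,\dots,d+1.$$
This identifies $T^*\Omega$ with the set of tuples satisfying
$$\langle Y^{(k)},Y^{(k)}\rangle=2\be_k,\qquad Y^{(k)}_1>0,\qquad \sum_kY^{(k)}=(1,0,p).$$
The symbol of $\cS_{i,j}$ is $\langle Y^{(i)},Y^{(j)}\rangle$. The symbols of the commutators are nonzero constant multiples of $\det(Y^{(i)},Y^{(j)},Y^{(k)})$. The flow of $p$ at energy $E$ rotates all the $Y^{(k)}$ about the timelike axis $(1,0,E)$, with period $T(E)=\pi/(2\sqrt E)$.

The symbols determine smoothly the components of the $Y^{(k)}$ along this axis, as well as the scalar products and oriented areas of their projections to the orthogonal plane. These projections do not all vanish above the minimum of $p$. Hence every point of $p^{-1}(I)$ is regular, and each level set is the part of one rotation orbit on which all $Y^{(k)}_1>0$. The energy surfaces are connected, because $d\geq2$ and $\sum\be_k/y_k^2$ is convex in the variables $y_k^2$.

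If the $\be_k$ are positive, the vectors $Y^{(k)}$ are timelike and the level set is a whole periodic orbit. Theorem~\ref{th3} then shows that all eigenspaces with energy in $I$ are irreducible for small $\hbar$, without any formula for the action of the symmetries.

If the $\be_k$ vanish, each $Y^{(k)}_1$ vanishes once per revolution. On an open dense set these $d+1$ instants are distinct. The level set is then a closed trajectory of type (ii), which meets each wall once. Theorem~\ref{th2} applies with $v(E)=\pi^{d-1}E^{(d-1)/2}/(d-1)!$. Since $\sqrt E\sim2m\hbar$, formula \eqref{2.2} gives the dimension $m^{d-1}/(d-1)!$ to leading order, in agreement with \cite{I}.

\subsection{The exceptional states}\label{ss5.2}
Finally, we show that the states left out in Theorems~\ref{th1} and~\ref{th2} can really occur. Fix $\ga$ and let $d\geq4$. Define
$$\cK=\cS_{d-1,d}+\cS_{d-1,d+1}+\cS_{d,d+1}-c\hbar^2,$$
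with $c$ chosen so that $\cK$ annihilates the ground state. The spectral equations (5.5) of \cite{I} show that the kernel of $\cK$ in the $m$th eigenspace is spanned by the Jacobi polynomials with $\nu_{d-1}=\nu_d=0$. It has dimension $\binom{m+d-3}{d-3}$.

Take as new symmetries $\cK$ and the operators $\cK\cS\cK$, where $\cS$ runs over the generators of Section~\ref{ss5.1}. The symbol of $\cK$ vanishes exactly where
$$\xi_{d-1}/y_{d-1}=\xi_d/y_d=\xi_{d+1}/y_{d+1},$$
which is a submanifold of codimension two in each energy surface. Off this submanifold, the new symbols have the same level sets and the same rank as the old ones. So all the hypotheses of Theorem~\ref{th2} still hold. However, the new symmetries act by zero on the kernel of $\cK$. The $m$th eigenspace therefore contains $\binom{m+d-3}{d-3}$ mutually orthogonal one-dimensional modules. In particular, the hypotheses of Theorem~\ref{th2} imply neither that every eigenspace is irreducible, nor that its length is bounded.

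\end{document}
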